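# The λ_g formula from the rank of a de Rham bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the $\lambda_g$ formula that uses no Hurwitz numbers, ELSV formula, virtual classes or localization. The twisted de Rham cohomology of a genus $g$ curve with $m$ punctures has rank $2g-2+m$, and Chern classes vanish above the rank. This gives relations that are the same for $(g,m)=(g,1)$ and $(0,2g+1)$. A short induction then reduces the formula to genus zero.

## 1. Introduction

Let $\psi_j$ be the cotangent line classes on $\overline{\mathcal M}_{g,n}$, and let $\lambda_g$ be the top Chern class of the Hodge bundle $\mathbb E$.

**Theorem.** *Let $g,n\ge 1$, and let $b_1,\dots,b_n\ge 0$ be integers with sum $2g-3+n$. Then*
$$
\int_{\overline{\mathcal M}_{g,n}}\psi_1^{b_1}\cdots\psi_n^{b_n}\lambda_g=\binom{2g-3+n}{b_1,\dots,b_n}\gamma_g,
\qquad\text{where}\quad
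\gamma_g=\int_{\overline{\mathcal M}_{g,1}}\psi_1^{2g-2}\lambda_g .
$$

### Earlier proofs

Getzler and Pandharipande [GeP] discovered the formula as a consequence of the Virasoro conjecture for $\mathbb P^1$, which is now a theorem [Gi, OP]. Faber and Pandharipande [FP] gave the first proof, by virtual localization and an analysis of matrices indexed by partitions. Liu, Liu and Zhou [LLZ] deduced the formula from the Mariño–Vafa formula. It also follows from Pandharipande's universality theorem for $\kappa$ rings [Pa], again proved by virtual localization. Rogers and Cavalieri [RC] gave a combinatorial proof in genus 2.

The simplest earlier proofs in all genera that I know are the one by Goulden, Jackson and Vakil [GJV] and its later forms by Kazarian [Ka] and Mulase–Zhang [MZ]. These combine the ELSV formula with the cut-and-join equation for Hurwitz numbers, make a transcendental change of variables, and extract the terms of lowest degree. Their geometric input, the ELSV formula, is itself a deep theorem [ELSV, GV].

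### What is new

The contribution of this paper is the proof. It removes the ELSV formula and puts no comparable theorem in its place. Its inputs are the standard facts of §2, chiefly Mumford's identity $c(\mathbb E)c(\mathbb E^\vee)=1$. It also removes the combinatorial analysis: there is no change of variables, differential equation or matrix to invert. The one explicit calculation is a telescoping product.

Several ideas are borrowed.

* Obtaining tautological relations from the rank of a bundle goes back to Mumford [Mu2] and Faber [Fa]. Twisted de Rham complexes are classical [De].
* The comparison of genus $g$ with genus 0 and $2g$ extra points is due to Pandharipande [Pa]. For $a_1=\dots=a_n=1$, the class $R_a$ below is the one in [Pa, Theorem 3]. There, a pushed-forward form of our Proposition is proved over compact type by virtual localization on stable quotients. Unwanted loci are discarded there, as here, because they carry a factor $\lambda_h$.
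* The bound $2g-2+m$ also appears in the related relations of [BS, BSS].

I therefore make no claim that the relations are new. What is new, to my knowledge, is their direct proof from a de Rham complex, and the resulting elementary proof of the Theorem.

## 2. Standard facts

We work over $\mathbb C$, with rational Chow groups. We use the usual calculus of boundary divisors [ACG] and the following facts.

**(F1) Mumford's identity** [Mu2]. The Hodge bundle of a family of nodal curves of genus $h$ satisfies $c(\mathbb E)c(\mathbb E^\vee)=1$. In particular, $\lambda_h^2=0$ if $h\ge1$. In genus 0 we have $\lambda_0=1$.

**(F2) Nodes.** For a family glued along a separating node, $\mathbb E$ is the direct sum of the Hodge bundles of the two sides. For a family glued along a non-separating node, the residue gives a trivial quotient of $\mathbb E$, so $\lambda_g=0$.

**(F3) String equation.** For $2g-2+n>0$,
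$$
\int_{\overline{\mathcal M}_{g,n+1}}\frac{\lambda_g}{\prod_{j=1}^n(1-x_j\psi_j)}=(x_1+\dots+x_n)\int_{\overline{\mathcal M}_{g,n}}\frac{\lambda_g}{\prod_{j=1}^n(1-x_j\psi_j)} .
$$
In genus 0 it gives $\int_{\overline{\mathcal M}_{0,n}}\prod_j(1-x_j\psi_j)^{-1}=(x_1+\dots+x_n)^{n-3}$.

**(F4) Intersection theory** [Fu, Kr]. A class that vanishes on the complement of a closed substack is represented by a cycle on that substack. Pullback to an affine bundle (a torsor under a vector bundle) is an isomorphism on Chow groups.

**(F5) Base change** [Mu1, §5]. Over a noetherian ring, a bounded complex of flat modules with finitely generated cohomology is quasi-isomorphic to a bounded complex of finitely generated projective modules, compatibly with every base change. So the dimensions of its fibrewise cohomology groups are upper semicontinuous. If the fibrewise cohomology lies in a single degree, then its cohomology lies in that degree and is locally free.

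**(F6) Contraction** [Ha, Theorems 2.1 and 4.1]. Assign weights $w_i\in(0,1]\cap\mathbb Q$ to the markings $s_i$, with $2g-2+\sum w_i>0$. The universal stable curve contracts to a flat family of nodal curves on which $\omega(\sum w_is_i)$ is relatively ample and the markings lie in the smooth locus. The contraction collapses the rational tails of total weight at most 1. It does not change $\mathbb E$.

## 3. A relation, and the proof of the Theorem

Let $g\ge0$ and $m,n\ge1$, with $2g-2+m>0$. Call the markings of $\overline{\mathcal M}_{g,m+n}$
$$p_1,\dots,p_m,\ q_1,\dots,q_n,$$
and let $\psi_j$ be the cotangent class at $q_j$. For $S\subseteq\{1,\dots,n\}$ with $|S|\ge2$, let $\Delta_S$ be the boundary divisor of curves with a genus 0 tail whose markings are exactly the $q_j$ with $j\in S$.

For positive integers $a_1,\dots,a_n$, put
$$
K_j=\psi_j-\sum_{S\ni j}\Delta_S,\qquad
\delta_j=\sum_{i<j}a_i\sum_{S\ni i,j}\Delta_S,\qquad
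R_a=\prod_{j=1}^n\frac{1+\delta_j}{1+\delta_j-a_jK_j}.
$$
As a power series in the symbols $\psi_j$ and $\Delta_S$, the expression $R_a$ does not depend on $g$ or $m$. Moreover
$$
R_a\equiv\prod_{j=1}^n\frac1{1-a_j\psi_j}\quad\text{modulo the }\Delta_S. \tag{1}
$$
Write $[R_a]_k$ for its part of degree $k$.

**Proposition.** *On $\overline{\mathcal M}_{g,m+n}$ we have $\lambda_g\,[R_a]_k=0$ for all $k>2g-2+m$.*

We prove this in §4.

**Proof of the Theorem.** Fix $g\ge1$. For a power series $Q$ in the symbols $\psi_j$ and $\Delta_S$, set
$$
\Phi_n(Q)=\int_{\overline{\mathcal M}_{g,1+n}}\lambda_g\,Q\;-\;\gamma_g\int_{\overline{\mathcal M}_{0,(2g+1)+n}}Q .
$$
Here $m=1$ in the first integral and $m=2g+1$ in the second. Both integrals see only the part of $Q$ of degree $2g-2+n$. On both spaces the bound in the Proposition is $2g-1$.

We show that $\Phi_n=0$ by induction on $n$. For $n=1$ there are no $\Delta_S$, and (F3) gives $\Phi_1(\psi_1^{2g-1})=\gamma_g-\gamma_g=0$.

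Let $n\ge2$. We first show that $\Phi_n$ vanishes on multiples of $\Delta_S$. In either genus, $\Delta_S$ is a product of two factors. The first is the space of the same kind with $r=n-|S|+1<n$ points $q$, one of which is the node $\bullet$. The second is $\overline{\mathcal M}_{0,S\cup\{\star\}}$. The class $\lambda_g$ restricts to $\lambda_g\otimes1$, each $\psi_j$ restricts to $\psi_j$ on the factor carrying $q_j$, and
$$
\Delta_{S'}|_{\Delta_S}=
\begin{cases}
\Delta_{S'}\otimes1 & \text{if } S'\cap S=\emptyset,\\
\Delta_{(S'\setminus S)\cup\{\bullet\}}\otimes 1 & \text{if } S'\supsetneq S,\\
1\otimes\Delta_{S'} & \text{if } S'\subsetneq S,\\
-\psi_\bullet\otimes1-1\otimes\psi_\star & \text{if } S'=S,\\
0&\text{otherwise.}
\end{cases}
$$
These rules are the same in both genera. Integrating over the second factor therefore gives $\Phi_n(\Delta_SQ)=\Phi_r(Q')$ for some $Q'$. This is zero by induction.

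Since $2g-2+n>2g-1$, the Proposition gives $\Phi_n(R_a)=0$. By (1) and the previous paragraph,
$$
\Phi_n\Big(\prod_{j}\frac1{1-a_j\psi_j}\Big)=0 .
$$
The left side is a polynomial in $a_1,\dots,a_n$ that vanishes at all positive integers, so its coefficients vanish. Thus $\Phi_n$ also vanishes on all monomials in the $\psi_j$. This completes the induction.

By the genus 0 formula in (F3), we now have
$$
\int_{\overline{\mathcal M}_{g,1+n}}\frac{\lambda_g}{\prod_{j=1}^n(1-x_j\psi_j)}=\gamma_g\,(x_1+\dots+x_n)^{2g-2+n}.
$$
Apply the string equation, divide by $x_1+\dots+x_n$, and compare coefficients. ∎

## 4. Proof of the Proposition

Write $M=\overline{\mathcal M}_{g,m+n}$ and $N=2g-2+m$. We show that $R_a$ is the total Chern class of a virtual bundle $W$ of rank $N$. On an affine bundle over $M$, the class $W$ becomes a true vector bundle away from a closed locus, and $\lambda_g$ kills every cycle on that locus.

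### Step 1. The series $R_a$ is a Chern class

Apply (F6) with weight 1 at each $p_i$ and weight $1/n$ at each $q_j$. This collapses the rational tails that carry no $p_i$. Let $\pi:\mathcal C\to M$ be the resulting family, and let $\omega$ be its relative dualizing sheaf. The sections $q_j$ may now meet one another, but they avoid the nodes and the $p_i$. By ampleness:

$(\ast)$ *Every smooth rational component of a fibre contains at least two points that are nodes or among the $p_i$.*

On this family,
$$
c_1(q_j^*\omega)=K_j,\qquad c_1(q_j^*\mathcal O(q_i))=\sum_{S\ni i,j}\Delta_S\quad(i\ne j). \tag{2}
$$
Indeed, nothing is contracted away from the $\Delta_S$, so it suffices to find the coefficient of each $\Delta_S$. Over a disc transverse to $\Delta_S$ at a general point, the contraction blows down a $(-1)$-curve $F$, which meets $q_j$ exactly when $j\in S$. Under this blow-down, $\omega$ pulls back to the original dualizing sheaf twisted by $-F$. For $i\in S$, the divisor $q_i$ pulls back to the original section plus $F$. This gives (2).

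Put $D=\sum a_jq_j$ and $P=\sum p_i$. In the K-theory of $M$, define
$$
W=R\pi_*\,\omega(D+P)-R\pi_*\,\mathcal O(D).
$$
By Riemann–Roch, $W$ has rank $N$.

If $D$ is replaced by $0$, this class becomes $\mathbb E+\mathbb E^\vee+(m-2)\mathcal O$, whose total Chern class is 1 by (F1). Now build up $D$ one point at a time. Passing from $D'-q_j$ to $D'=\sum_{i<j}a_iq_i+sq_j$ adds
$$q_j^*\,\omega(D')-q_j^*\,\mathcal O(D')$$
to the class. Since $q_j^*\mathcal O(q_j)=q_j^*\omega^{-1}$, formula (2) gives $c_1(q_j^*\mathcal O(D'))=\delta_j-sK_j$. Hence
$$
c(W)=\prod_{j=1}^n\prod_{s=1}^{a_j}\frac{1+\delta_j-(s-1)K_j}{1+\delta_j-sK_j}=R_a. \tag{3}
$$

### Step 2. The de Rham bundle

All differentials below are relative to the base. Put $G=D+p_2+\dots+p_m$. On every fibre, $H^1(\omega(p_1))=0$ and $H^0(\omega(p_1))=H^0(\omega)$. So there is an exact sequence of vector bundles
$$
0\to\mathbb E\to\pi_*\,\omega(D+P)\to\pi_*\big(\omega(G)|_G\big)\to0 .
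$$
If $u$ is a local equation of $G$, the polar part of $du/u$ does not depend on the choice of $u$. It therefore defines a section of the last bundle. Let $A$ be the preimage of this section. It is an affine bundle over $M$, modelled on $\mathbb E$.

A point of $A$ consists of a point of $M$, with fibre $C$, and a differential $\eta$ on $C$. This differential has a simple pole at each point of $G$, with residue equal to the multiplicity of $G$ there. It has a simple pole at $p_1$, and at most simple poles with opposite residues on the two branches of each node. It has no other poles.

On the pullback of $\mathcal C$ to $A$, consider the complex in degrees 0 and 1
$$
\nabla:\mathcal O(D)\longrightarrow\omega(D+P),\qquad \nabla f=df+f\eta. \tag{4}
$$
The map does land in $\omega(D+P)$. Near $D$ we have
$$\nabla(v/u)=\big(dv+v(\eta-du/u)\big)/u,$$
and $\eta-du/u$ is regular there.

The terms of (4) are coherent and flat over $A$, and $\nabla$ is linear over functions on $A$. So (F5) applies, locally on $A$, to the total Čech complex of (4), which computes its hypercohomology $\mathbb H^\bullet$. On every fibre, $\mathbb H^2$ is a quotient of $H^1(\omega(D+P))=0$. The locus where $\mathbb H^0\ne0$ is the closed substack
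$$
B=\{(C,\eta):\ df+f\eta=0\ \text{ for some nonzero } f\in H^0(C,\mathcal O(D))\}.
$$
Over $A\setminus B$, the groups $\mathbb H^1$ therefore form a vector bundle $\mathcal H$, and there is an exact sequence
$$
0\to\pi_*\mathcal O(D)\to\pi_*\,\omega(D+P)\to\mathcal H\to R^1\pi_*\mathcal O(D)\to0 .
$$
Thus $W=[\mathcal H]$ on $A\setminus B$, and $\mathcal H$ has rank $N$. Consequently
$$
c_k(W)|_{A\setminus B}=0\qquad\text{for }k>N. \tag{5}
$$

### Step 3. The locus $B$

Recall that a nodal curve is of *compact type* if all its nodes are separating. Its components are then smooth, and its dual graph is a tree.

**Lemma 1.** *Let $(C,\eta)$ be a geometric point of $B$ with $C$ of compact type. Then $C$ has a component $X$ of genus $h\ge1$, containing at most one node, such that $\eta|_X=-df/f$ for a nonzero rational function $f$ on $X$.*

*Proof.* Take a nonzero $f\in H^0(C,\mathcal O(D))$ with $df+f\eta=0$. Root the dual tree at the component containing $p_1$. Among the components on which $f$ is not identically zero, let $X$ be one farthest from the root. On $X$ we have $\eta=-df/f$, so
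$$
\operatorname{res}_x(\eta|_X)=-\operatorname{ord}_x(f|_X)\qquad\text{for all }x\in X.
$$
At $p_2,\dots,p_m$ the residue is 1 and $f$ is regular. So none of these points lies on $X$.

Suppose that a node $y\in X$ leads away from the root, and let $Y$ be the whole subcurve beyond $y$. The residue theorem on $Y$ gives
$$\operatorname{res}_y(\eta|_X)=-\operatorname{res}_y(\eta|_Y)=\deg G|_Y\ge0.$$
Since $f$ is regular at $y$, this forces $f(y)\ne0$. Then $f$ is not identically zero on the next component, contrary to the choice of $X$.

So $X$ contains exactly one point that is a node or a $p_i$. This point is $p_1$ if $X$ is the root, and the node leading towards the root otherwise. By $(\ast)$, $X$ is not rational. ∎

In particular, $B$ is empty when $g=0$.

### Step 4. The class $\lambda_g$ kills cycles on $B$

**Lemma 2.** *If $V\subseteq B$ is an integral closed substack, then $\lambda_g\cap[V]=0$ in the Chow group of $A$.*

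*Proof.* If the generic curve of $V$ has a non-separating node, then $[V]$ is the pushforward of a class on $A\times_M\overline{\mathcal M}_{g-1,m+n+2}$. There $\lambda_g=0$, by (F2).

Otherwise, apply Lemma 1 to the geometric generic point $(C,\eta_0)$ of $V$, obtaining $X$, $h$ and $f$. We will show that the condition $\eta|_X=-df/f$ contributes a second factor $\lambda_h$.

*Spreading out.* The pointed curve, $\eta_0$, $X$ and $f$ are defined over a finite extension of the function field of $V$. After enlarging this field, we may choose a normal projective model $T$ of it on which the map to $M$ is a morphism. This is possible because $M$ has a finite cover by a projective scheme [ACG]. Put $A_T=A\times_MT$. Then $\eta_0$ is a rational section of $A_T\to T$. Its closure $V'$ maps properly and generically finitely onto $V$. So it suffices to prove that $\lambda_g\cap[V']=0$ on $A_T$.

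If $X\ne C$, the node that cuts off $X$ extends to a section of nodes over $T$, because $T$ is normal and the locus of nodes is finite over $T$. This section splits the family in two. In either case, $X$ extends to a flat family $\mathcal X\to T$ of nodal curves of genus $h$. Its total space is normal, since $T$ is normal, the fibres are nodal and the generic fibre is smooth. By (F2), its Hodge bundle $\mathbb E_X$ is a direct summand of $\mathbb E$. So (F1) gives
$$
\lambda_g\,c_h(\mathbb E_X)=0. \tag{6}
$$

*A section of $\mathbb E_X$.* For a local section $\eta$ of $A_T\to T$, put
$$
\sigma(\eta)=\eta|_{\mathcal X}+df/f .
$$
This is a rational section of $\omega_{\mathcal X/T}$, and we claim that it is regular. By normality, it is enough to check this along prime divisors.

On the generic fibre, $\sigma(\eta)$ equals $(\eta-\eta_0)|_X$, which is regular. Any prime divisor $\Gamma$ that misses the generic fibre lies over a prime divisor of $T$. Let $t$ be a uniformizer of the latter. The fibres are reduced, so $t$ is also a uniformizer along $\Gamma$, and we can write $f=t^ev$ with $v$ a unit along $\Gamma$. The relative differential of $t$ is zero, so $df/f=dv/v$ is regular along $\Gamma$. So is $\eta$, and the claim follows.

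Thus $\sigma$ is a section of $\mathbb E_X$ over $A_T$. It satisfies $\sigma(\eta+\alpha)=\sigma(\eta)+\alpha|_{\mathcal X}$ for $\alpha\in\mathbb E$, and $\mathbb E\to\mathbb E_X$ is surjective. Hence its zero scheme $Z$ is an affine subbundle of $A_T$ of codimension $h$. Since $\sigma(\eta_0)=0$, we have $V'\subseteq Z$.

*Conclusion.* By (F4), the class of $V'$ in $Z$ is the pullback of a class $\beta$ on $T$. As $Z$ is cut out by the regular section $\sigma$, the class of $V'$ in $A_T$ is $c_h(\mathbb E_X)$ capped with the pullback of $\beta$. By (6), $\lambda_g$ kills it. ∎

**End of the proof.** Let $k>N$. By (5) and (F4), the pullback of $c_k(W)$ to $A$ is a linear combination of classes $[V]$ with $V\subseteq B$. By Lemma 2, $\lambda_g\,c_k(W)$ vanishes on $A$. By (F4), it vanishes on $M$. Together with (3), this proves the Proposition, and with it the Theorem. ∎
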